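\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{Limit laws for random spanning spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give independent uniform weights to the triangles on $n$ vertices, and let $M_n$ be the least weight of a triangulated sphere passing through all the vertices. This is the two-dimensional random travelling salesman problem, for which the order of magnitude $\sqrt n$ was known. We prove that $M_n/\sqrt n$ tends to $3\sqrt3/(8\sqrt e)$, that the fluctuations of $M_n$ have order $n^{-1/2}$ and an explicit Gumbel law, and that the optimal sphere is asymptotically uniform. We also determine the critical window for the appearance of a spanning sphere in the Linial--Meshulam complex.

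The method is to view the difference of two spheres as a family of triangulations with boundaries, and to count these with the product formula of Bernardi and Fusy. It shows that two nearly optimal spheres are either disjoint or related by local moves of two kinds.
\end{abstract}

\maketitle

\section{Introduction}
This article is about the version of the random travelling salesman problem in which the tour is replaced by a surface. A \emph{triangle} is a 3-element subset of $[n]=\{1,\ldots,n\}$. A \emph{sphere} is a set of triangles generating a simplicial complex which is homeomorphic to $S^2$ and uses all $n$ vertices. Every sphere has $N:=2n-4$ triangles. The triangles $\sigma$ receive independent weights $w_\sigma$, uniform on $[0,1]$, and the \emph{weight} of a sphere $T$ is $w(T)=\sum_{\sigma\in T}w_\sigma$. We denote by $T_n^*$ the sphere of least weight and by $M_n$ its weight.

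Our main result is an expansion of $M_n$ down to the scale of its fluctuations. We also find the law of $T^*_n$, and solve the corresponding bottleneck problem.

The strategy rests on an idea of Bernardi and Fusy~\cite{BF}. They encode a planar map with boundaries by a tree, through a canonical orientation in which each boundary is treated as a single vertex. As a result each boundary contributes its own factor to the counting formula, however many boundaries there are. They apply this to dimers, by opening every dimer into a boundary. Here we cut a sphere open along its intersection with another sphere. The product formula then bounds the number of spheres through a given set of triangles, with an error that depends only on the border of this set.

We now state the results. Throughout, $\gamma=256/27$ and $e=\exp(1)$.

\begin{theo}\label{thm:sum}
For every real $x$,
$$
\lim_{n\to\infty}\PP\Big(\sqrt{e\gamma n}\;M_n-2n-\tfrac32\log n>x\Big)=\exp\Big(-\frac{\sqrt3}{384\sqrt\pi}\,e^{x+2-\nu_1}\Big),
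$$
where $\displaystyle \nu_1=\frac{27}{4e\gamma}+\frac{140}{e^2\gamma^3}$. In particular $M_n/\sqrt n$ converges in probability to $\displaystyle\frac{3\sqrt3}{8\sqrt e}\approx0.394$.
\end{theo}

\begin{theo}\label{thm:unif}
The total variation distance between the law of $T_n^*$ and the uniform law on spheres tends to $0$.
\end{theo}

The Linial--Meshulam complex $Y(n,p)$ contains each triangle independently with probability $p$.

\begin{theo}\label{thm:max}
Let $x$ be real, and define $p$ by $\displaystyle\frac{\gamma np^2}{e}=1+\frac{\log n+x}{n}$. Then
$$
\lim_{n\to\infty}\PP\big(Y(n,p)\textrm{ contains no spanning sphere}\big)=\exp\Big(-\frac{\sqrt3}{192}\,e^{x-2-\nu_\infty}\Big),
$$
where $\displaystyle\nu_\infty=\frac{9e}{8\gamma}+\frac{2e^2}{\gamma^3}$.
\end{theo}

These statements have classical counterparts for graphs. The optimal tour in a complete graph with uniform weights converges to a constant, identified by W\"astlund~\cite{Wa}, and the critical window for Hamilton cycles was found by Koml\'os and Szemer\'edi~\cite{KS}. For spheres, the minimisation problem was introduced by Georgakopoulos, Haslegrave and Larsson Danielsson~\cite{GHL}, who proved that $M_n$ has order $\sqrt n$ and is concentrated. To our knowledge, the limit of $M_n/\sqrt n$ and the limit law were both unknown. These authors also propose $T_n^*$ as a model of random geometry. Theorem~\ref{thm:unif} identifies this geometry: by~\cite{AS} and~\cite{AA}, the local limit of $T^*_n$ is the uniform infinite simple triangulation, and its scaling limit is the Brownian sphere.

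Luria and Tessler~\cite{LT} proved that $\sqrt{e/(\gamma n)}$ is a sharp threshold for spanning spheres in $Y(n,p)$. Theorem~\ref{thm:max} shows that the transition has relative width $1/n$, and gives its profile. Our treatment of overlaps refines the second moment method of~\cite{LT} and of Luria and Peled~\cite{LP}, where intersections of triangulations are also sorted by their border. Benjamini, Lubetzky and Peled~\cite{BLP} found a logarithmic correction, and a Gumbel law for a restricted class of discs, for the lightest disc bounded by a given triangle. That disc has only $O(\log n)$ vertices.

Let us indicate where $\nu_1$ and $\nu_\infty$ come from. Without them, the limits above would be $\exp(-\lambda)$, with $\lambda$ the expected number of admissible spheres. But these spheres come in clumps. Given one of them, there is a probability of order one that another is obtained by flipping an edge, or by carrying a vertex of degree 3 to a distant triangle. The two terms of each constant correspond to these two moves. We count one sphere per clump, and apply the coupling form of the Stein--Chen method; both devices are standard~\cite{Al,BHJ}. The main work is to show that nothing else creates correlations.

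The plan is as follows. Section~\ref{sec:maps} recalls the product formula and adapts it to subsets of spheres. Section~\ref{sec:moves} defines the moves and counts them in a typical sphere. Section~\ref{sec:stable} studies locally optimal spheres, assuming an estimate on overlaps. The three theorems are deduced in Section~\ref{sec:limit}, and the estimate on overlaps is proved in Section~\ref{sec:overlap}. Section~\ref{sec:conc} contains some remarks.

\section{Spheres and triangulations with boundaries}\label{sec:maps}
In this section we set up notation, and bound the number of spheres containing a given set of triangles. The letter $C$ denotes constants which may change from line to line and may depend on $x$. We always take $n$ large.

\subsection{Spheres, patches and holes}
Tutte~\cite{Tu} proved that a fixed triangle has
$$
\tau_i=\frac{6\,(4i+1)!}{i!\,(3i+3)!}\sim\frac89\sqrt{\frac2{3\pi}}\;i^{-5/2}\gamma^i
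$$
triangulations with $i$ unlabelled inner vertices and no loops or multiple edges. He also showed that $\sum_i\tau_i\big(y(1-y)^3\big)^i=(1-2y)/(1-y)^3$. Taking $y=1/4$ gives $\sum_i\tau_i\gamma^{-i}=32/27$. Let $S_n$ be the number of spheres. Counting spheres with a marked triangle gives $NS_n=\binom n3(n-3)!\,\tau_{n-3}$, hence
\begin{equation}\label{eq:Sn}
S_n\asymp n!\,\gamma^nn^{-7/2},\qquad\textrm{and}\qquad S_n\,p^N\sim\frac{\sqrt3}{192\,e^2\,n}\Big(\frac{\gamma np^2}{e}\Big)^{n-2}\quad\textrm{for any }p=p(n)>0.
\end{equation}

A \emph{patch} is a nonempty proper subset $F$ of some sphere. Its \emph{border} $B$ is the graph formed by the edges lying in exactly one triangle of $F$. We use the following parameters:
\begin{itemize}
\item $k$ is the number of triangles of $F$, and $m=N-k$;
\item $j$ is the number of \emph{free} vertices, those lying in no triangle of $F$;
\item $c$ is the number of connected components of the complex generated by $F$;
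\item $\ell$ is the number of edges of $B$;
\item $\theta=\sum_{v\in B}(d_v-1)$, where $2d_v$ is the degree of the vertex $v$ in $B$.
\end{itemize}
The triangles of $F$ around a vertex $v$ of $B$ form $d_v$ fans. Note that $\sum_{v\in B}d_v=\ell$, so $\theta\le\ell$.

Let $T$ be a sphere containing $F$. Glue the triangles of $T\setminus F$ along the edges that they share, and make no other identification of vertices. The connected pieces obtained are the \emph{holes} of $F$ in $T$. Each hole is a compact surface with boundary, whose interior is a component of the complement of $F$. It thus has genus 0, and it has no loops or multiple edges. The inner vertices of the holes are the free vertices. The boundary cycles of the holes trace a partition of the edges of $B$ into closed trails, each of length at least 3.

\begin{lem}\label{lem:euler}
The number $h$ of holes depends only on $F$, and the holes have $c+h-1$ boundary cycles in total. Setting $\xi=\ell-3(c+h-1)\ge0$, we have
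\begin{equation}\label{eq:euler}
m=2j+z,\qquad\textrm{where}\quad z:=5(c-1)+h+\xi.
\end{equation}
In particular $\ell\le3(c-1+h+\xi)\le3z$, and $2(n-j)=k+z+4$.
\end{lem}
\begin{proof}
By Alexander duality, the first Betti number of $F$ is $h-1$. So $h$ depends only on $F$, and $\chi(F)=c-h+1$. Suppose that the $i$th hole has $r_i+1$ boundary cycles. Then $2=\chi(F)+\sum_i(1-r_i)$, that is, $\sum_ir_i=c-1$. If this hole has $j_i$ inner vertices and total boundary length $3(r_i+1)+\xi_i$, then by Euler's formula it has
\begin{equation}\label{eq:hole}
2j_i+5r_i+1+\xi_i
\end{equation}
triangles. Summing over $i$ gives~\eqref{eq:euler}.
\end{proof}

\subsection{The product formula}
A \emph{triangulation with boundaries} is a planar map with $r+1$ distinguished faces, labelled from $0$ to $r$ and each having a marked corner, whose contours are vertex-disjoint simple cycles, and whose other faces have degree 3. For $a_0,\ldots,a_r\geq3$, let $t(j;a_0,\ldots,a_r)$ be the number of such maps having boundary lengths $a_0,\ldots,a_r$, having $j$ vertices off the boundaries, and having no loops or multiple edges.

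Bernardi and Fusy give the exact number of these maps under a weaker condition, called internal girth at least 3, which the absence of loops and multiple edges implies. We use their formula as an upper bound.

\begin{theo}[{\cite[Section 6.3]{BF}}]\label{thm:BF}
With $b=a_0+\cdots+a_r$,
$$
t(j;a_0,\ldots,a_r)\le\frac{2\,(2a_0-3)!}{(a_0-3)!\,(a_0-1)!}\cdot\frac{(4j+4r+2b-5)!}{j!\,(3j+3r+2b-3)!}\prod_{i=1}^ra_i\binom{2a_i+2}{a_i}.
$$
\end{theo}

For $r=0$ this is Brown's formula~\cite{Br}. The first product formula with several boundaries, for triangulations with loops and multiple edges, is due to Krikun~\cite{Kr}.

\begin{lem}\label{lem:holes}
Let $f=2j+2r+b-2$ be the number of triangles of the maps above. Then
$$
t(j;a_0,\ldots,a_r)\le C^b\,\gamma^j(j+1)^{-5/2}f^r,\qquad\textrm{and}\qquad t(j;a)\le4a\,(64/9)^a\gamma^j.
$$
\end{lem}
\begin{proof}
Put $Q=4j+4r+2b-5=2f-1$, and note that $Q-j\ge j+1$. The middle factor in Theorem~\ref{thm:BF} is
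$$
\binom Qj\frac{(Q-j)!}{(Q-j-r+2)!}\le\binom Qj(Q-j)^{r-2}\le\binom Qj\frac{(2f)^r}{(j+1)^2}.
$$
The binomial probability $\binom Qj(1/4)^j(3/4)^{Q-j}$ is at most $\min(1,CQ^{-1/2})$. Hence
$$
\binom Qj\le\min(1,CQ^{-1/2})\,\gamma^j(4/3)^{4r+2b-5}.
$$
The first factor in Theorem~\ref{thm:BF} is $2(2a_0-3)\binom{2a_0-4}{a_0-1}\le4a_04^{a_0}$, and the product is at most $C^b$. Both bounds follow.
\end{proof}

\subsection{Adaptation of the formula to patches}
We denote by $\Ext(F)$ the number of spheres containing $F$.

\begin{prop}\label{prop:ext}
If the border of a patch $F$ has maximum degree at most $\Delta$, then
$$
\Ext(F)\le C^\ell\,\Delta^{\theta}\,(\ell m)^{c-1}\,j!\,\gamma^j(j+1)^{-5/2}.
$$
\end{prop}
\begin{proof}
A sphere containing $F$ is determined by the following data.
\begin{enumerate}
\item The partition of $B$ into $c+h-1$ closed trails. It is given by a pairing of the edges of $B$ at each vertex, so there are at most $\prod_v(2d_v-1)!!\le\Delta^\theta$ choices.
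\item A direction for each trail, and the grouping of the trails into $h$ holes. Choosing one leader per group and then assigning the $c-1$ other trails, we get at most $4^\ell h^{c-1}\le4^\ell\ell^{c-1}$ choices.
\item For each hole, a triangulation with boundaries of the prescribed lengths. The order of the trails and their starting points are fixed by an arbitrary rule.
\item The labels of the inner vertices, for which there are $j!$ choices.
\end{enumerate}
Each hole has at most $m$ triangles, and $\sum_ir_i=c-1$. By Lemma~\ref{lem:holes}, the number of choices in (3) is at most
$$
C^\ell\gamma^jm^{c-1}\sum_{j_1+\cdots+j_h=j}\ \prod_{i=1}^h(j_i+1)^{-5/2}.
$$
Since $\sum_{i=0}^j(i+1)^{-5/2}(j-i+1)^{-5/2}\le C(j+1)^{-5/2}$, an induction on $h$ bounds the last sum by $C^h(j+1)^{-5/2}$.
\end{proof}

\section{Moves and typical spheres}\label{sec:moves}
In this section we define the two moves, and count how many of them a random sphere admits.

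\subsection{Flips and transfers}
A \emph{move} of a sphere $T$ replaces $d$ \emph{old} triangles by $d$ \emph{new} ones, in one of two ways.
\begin{itemize}
\item \emph{Flip} ($d=2$). If $uvy$ and $uvy'$ are in $T$, and $yy'$ is not an edge of $T$, replace them by $uyy'$ and $vyy'$.
\item \emph{Transfer} ($d=4$). Let $v$ be a vertex of degree 3 with neighbours $u_1,u_2,u_3$, and let $y_1y_2y_3\in T$ avoid these four vertices. Replace $y_1y_2y_3$ and the three triangles at $v$ by the \emph{base} $u_1u_2u_3$ and the three triangles $vy_1y_2$, $vy_2y_3$, $vy_3y_1$.
\end{itemize}
The result is a sphere, the new triangles are not in $T$, and the inverse of a move is a move. The \emph{support} of a move is the set of its 4 or 7 vertices. A move changes only edges and triangles inside its support, so moves with disjoint supports can be performed and undone independently.

A \emph{cousin} of $T$ is a sphere obtained from $T$ by a nonempty family of moves with pairwise disjoint supports. A cousin has at most $4n/7$ triangles outside $T$.

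\subsection{Typical spheres}
From now on $\Delta=\log^2n$. Statements of the following kind are well known for random triangulations (see for instance~\cite{GW}); we include a proof since we need the constants.

\begin{lem}\label{lem:typical}
There is a sequence $\epsilon_n\to0$ such that all but $\epsilon_nS_n$ spheres have maximum degree at most $\Delta$, have $(9/4\pm\epsilon_n)n$ flips, and have $(4/\gamma\pm\epsilon_n)n^2$ transfers.
\end{lem}
We call these spheres \emph{typical}.

\begin{proof}
Let $T$ be a uniform sphere. At most $(n-1)!\,t(n-1-a;a)$ spheres have degree $a$ at a given vertex. By Lemma~\ref{lem:holes} and~\eqref{eq:Sn}, this degree thus has probability at most $n^C(3/4)^a$. The claim on the maximum degree follows.

A \emph{pocket of size $i\geq1$} is a disc of $T$ which is bounded by a 3-cycle and has $i$ inner vertices. Let $Y_i$ be the number of pairs made of a pocket of size $i$ and one of its three corners lying on exactly one inner edge. Among the triangulations of a triangle with $i$ inner vertices, there are $\tau_{i-1}$ in which a given corner has this property. Replacing the pocket by a single triangle gives, for $i\le n/2$,
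$$
\EE Y_i=\frac{n!}{(n-i)!}\,\big(2(n-i)-4\big)\,3\tau_{i-1}\frac{S_{n-i}}{S_n}.
$$
This is at most $Cn\,i^{-5/2}$, and for fixed $i$ it is asymptotic to $6n\tau_{i-1}\gamma^{-i}$. For fixed $i$, two distinct pockets of size $i$ have disjoint interiors, since 3-cycles do not cross. Replacing both by triangles gives $\EE Y_i^2\le3\EE Y_i+(1+o(1))(\EE Y_i)^2$. Hence $Y_i/n\to6\tau_{i-1}\gamma^{-i}$ in probability.

The number of vertices of degree 3 is $Y_1/3\sim2n/\gamma$, and each of them has $N-O(\Delta)$ transfers. This proves the claim on transfers.

An edge $uv$, lying in the triangles $uvy$ and $uvy'$, cannot be flipped exactly when $yy'$ is an edge. In this case $uyy'$ bounds a pocket in which $uv$ is the only inner edge at $u$. The same holds with $u$ and $v$ exchanged, and the two sizes add up to $n-2$. Conversely, every pair counted by $Y_i$ arises in this way. So the number of edges which cannot be flipped lies between $\sum_{i<n/2-1}Y_i$ and $\sum_{i\le n/2-1}Y_i$. Divided by $n$, it converges in probability to $\frac6\gamma\cdot\frac{32}{27}=\frac34$. As $T$ has $3n-6$ edges, the claim on flips follows.
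\end{proof}

\section{Light spheres and stable spheres}\label{sec:stable}
In this section we treat the two optimisation problems together. We describe the effect of conditioning one sphere to be admissible.

\subsection{The two models}
Fix a real $x$, and let $s=(e\gamma n)^{-1/2}$ and $p_*=es=\sqrt{e/(\gamma n)}$.
\begin{itemize}
\item In the \emph{sum model}, a sphere $T$ is \emph{light} if $w(T)\le L$, where $L=L(x):=s(2n+\frac32\log n+x)$. We put $p=eL/N$ and $\nu=\nu_1$.
\item In the \emph{max model}, $T$ is \emph{light} if $w_\sigma\le p$ for all $\sigma\in T$, with $p$ as in Theorem~\ref{thm:max}. We put $\nu=\nu_\infty$.
\end{itemize}
In both models $p=p_*(1+O(\log n/n))$. Let $P$ be the probability that a given sphere is light, and let $\eta=n^{-1/2}\log^2n$.

In the max model $P=p^N$. For the sum model, recall that a uniform point of the simplex $\{y\in\mathbb R_+^N:\sum y_i\le L\}$ can be written as
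\begin{equation}\label{eq:simplex}
\frac{L}{E_0+\cdots+E_N}\,(E_1,\ldots,E_N),
\end{equation}
where the $E_i$ are independent standard exponential variables. With probability $1-o(1)$ the prefactor is $s(1+o(1))$ and all the coordinates are at most $\eta<1$. Therefore $P\sim L^N/N!\sim p^N/\sqrt{4\pi n}$. Moreover, the law of the weights on a sphere conditioned to be light is within $o(1)$ of the law of~\eqref{eq:simplex} in total variation. By~\eqref{eq:Sn},
\begin{equation}\label{eq:lambda}
S_nP\to\lambda,\qquad\textrm{where}\quad\lambda=\frac{\sqrt3\,e^{x+2}}{384\sqrt\pi}\ \textrm{(sum model)},\qquad\lambda=\frac{\sqrt3\,e^{x-2}}{192}\ \textrm{(max model)}.
\end{equation}

\begin{prop}\label{prop:overlap}
Let $T$ be a sphere of maximum degree at most $\Delta$, and condition on $T$ being light. Then the expected number of light spheres which share a triangle with $T$, but are neither $T$ nor a cousin of $T$, tends to $0$ uniformly in $T$.
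\end{prop}
We postpone the proof to Section~\ref{sec:overlap}.

In both models, a move of a light sphere is \emph{improving} if it produces a light sphere of smaller weight. A sphere is \emph{stable} if it is light and has no improving move. Let $Z=Z(w)$ be the number of stable spheres. A light sphere of least weight is stable, so $Z=0$ exactly when there is no light sphere.

\subsection{Improving moves}
Fix a typical sphere $T$. All error terms below are uniform in $T$. Let $w'=(w'_\sigma)_{\sigma\in T}$ be independent of $w$, and distributed as the weights on $T$ given that $T$ is light. Let $w^T$ be equal to $w'$ on $T$ and to $w$ elsewhere. Thus $w^T$ has the law of $w$ given that $T$ is light. Let $K$ be the number of improving moves of $T$ for the weights $w^T$.

\begin{lem}\label{lem:nu}
With probability $1-o(1)$, we have $\max_\sigma w'_\sigma\le\eta$ and $\EE[K\mid w']=\nu+o(1)$.
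\end{lem}
\begin{proof}
The first claim is clear from the above. Each triangle of $T$ is old in $O(1)$ flips and in $O(n)$ transfers. So among the pairs of flips, or of transfers, only a fraction $O(1/n)$ have a common old triangle. By Chebyshev's inequality, sums over moves of a fixed square-integrable function of independent variables attached to the old triangles obey the law of large numbers.

In the max model, given $w'$, a move is improving with probability $p^d$ times a bounded function of the $d$ independent uniform variables $w'_\sigma/p$ on its old triangles. By symmetry between old and new weights, this function has mean $1/2$. Hence $\EE[K\mid w']$ is asymptotic to
$$
\tfrac12\Big(\tfrac94\,np_*^2+\tfrac4\gamma\,n^2p_*^4\Big)=\nu_\infty.
$$

In the sum model, a move whose old triangles have total weight $y\le1$ is improving with probability $y^d/d!$. We use~\eqref{eq:simplex}, and the identity $\EE[(E_1+\cdots+E_d)^d]/d!=\binom{2d-1}d$, whose values for $d=2$ and $d=4$ are $3$ and $35$. Hence $\EE[K\mid w']$ is asymptotic to
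$$
3\cdot\tfrac94\,ns^2+35\cdot\tfrac4\gamma\,n^2s^4=\nu_1.\qedhere
$$
\end{proof}

We call $w'$ \emph{regular} if it satisfies the conclusions of Lemma~\ref{lem:nu}.

\begin{lem}\label{lem:indep}
For each fixed $a\ge0$, uniformly over regular $w'$,
$$
\PP\big(K=0,\ Z(w)=a\mid w'\big)=e^{-\nu}\,\PP(Z=a)+o(1).
$$
\end{lem}
\begin{proof}
We fix a regular $w'$ and omit it from the notation, so that $K$ is a function of $w$. For a move $\mu$ of $T$, let $w^\mu$ be obtained from $w$ by resampling the weights of the new triangles of $\mu$, conditionally on $\mu$ being improving. We claim that, uniformly in $\mu$, with probability $1-o(1)$,
\begin{equation}\label{eq:coupling}
K(w^\mu)=K(w)+1\qquad\textrm{and}\qquad Z(w^\mu)=Z(w).
\end{equation}

The new triangles of an improving move have weights at most $4\eta$. So $\mu$ is improving for $w$ with probability $o(1)$. Next consider the moves $\mu'\ne\mu$ that share a new triangle with $\mu$. A given triangle is new in $O(1)$ flips, is new but not the base in $O(1)$ transfers, and is the base of $O(n)$ transfers. Thus, apart from $O(1)$ exceptions, the moves $\mu'$ are $O(n)$ transfers sharing only their base with $\mu$.

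Each exception has a new triangle which is not new for $\mu$. Indeed, a move is determined by its new triangles. Moreover, two new triangles $vy_1y_2$, $vy_1y_3$ of a transfer are not the new triangles of a flip, because $vy_2y_3\notin T$. So the probability that some $\mu'$ is improving for $w$ or for $w^\mu$ is $O(\eta+n\eta^3)=o(1)$. This proves the first part of~\eqref{eq:coupling}.

For the second part, it is enough that no sphere which is light for $w$ or for $w^\mu$ contains a new triangle of $\mu$. Set the weights of these triangles to $0$; this can only enlarge the set of light spheres. Consider a sphere which meets these triangles in a patch $F$ of size $k\le4$. It is light with probability at most $p^{N-k}$ in the max model, and at most $L^{N-k}/(N-k)!$ in the sum model. Both are $O(Pn^{k/2})$. Proposition~\ref{prop:ext} and~\eqref{eq:Sn} give $\Ext(F)/S_n=O(n^{c-(n-j)})$, and Lemma~\ref{lem:euler} gives $2(n-j)\ge k+5c$. So the expected number of these light spheres is $O(n^{-3c/2})$. Summing over the boundedly many $F$ completes the proof of~\eqref{eq:coupling}.

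It follows that, for every fixed $i\geq0$,
\begin{align*}
(i+1)\,\PP(K=i+1,Z=a)&=\sum_\mu\PP(\mu\textrm{ is improving})\,\PP\big(K(w^\mu)=i+1,Z(w^\mu)=a\big)\\
&=\nu\,\PP(K=i,Z=a)+o(1).
\end{align*}
Hence $\PP(K=i,Z=a)=\frac{\nu^i}{i!}\PP(K=0,Z=a)+o(1)$. Since $\EE K$ is bounded, we may sum over $i$, and this gives the lemma.
\end{proof}

\subsection{Conditioning a sphere to be light}
\begin{prop}\label{prop:main}
Fix $a\ge0$. Uniformly over typical spheres $T$ and over events $\mathcal E$ depending only on the weights on $T$,
$$
\PP\big(T\textrm{ is stable},\ Z=a+1,\ \mathcal E\mid T\textrm{ is light}\big)=e^{-\nu}\,\PP(Z=a)\,\PP(\mathcal E\mid T\textrm{ is light})+o(1).
$$
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:nu} and~\ref{lem:indep}, it suffices to show that, outside an event of probability $o(1)$, $K=0$ implies $Z(w^T)=Z(w)+1$.

The expected number of spheres which are light for $w$ and share a triangle with $T$ is at most $S_nP\,N^2/\binom n3=o(1)$. We may therefore assume that there is none. By Proposition~\ref{prop:overlap}, we may also assume that the light spheres for $w^T$ are $T$, some cousins of $T$, and some spheres with no triangle in $T$. The latter are exactly the light spheres for $w$, and they have the same weights for $w$ and $w^T$. A move applied to one of them gives a sphere with at most four triangles in $T$, which is neither $T$ nor a cousin. So each of them is stable for $w^T$ if and only if it is stable for $w$.

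Now suppose that $K=0$, so that $T$ is stable for $w^T$. Let $T'$ be a light cousin, and let $\mu$ be one of the moves leading from $T$ to $T'$. In either model, a sphere contained in $T\cup T'$ is light as soon as its weight is smaller than that of $T$ or that of $T'$. Almost surely $\mu$ changes the weight. It cannot decrease it, since it would then be an improving move of $T$. Hence undoing $\mu$ is an improving move of $T'$, and $T'$ is not stable.
\end{proof}

\section{Limit laws}\label{sec:limit}
\subsection{Proof of Theorems~\ref{thm:sum} and~\ref{thm:max}}
Apply Proposition~\ref{prop:main} with $\mathcal E$ the sure event, multiply by $P$, and sum over all spheres. The spheres which are not typical contribute $o(S_nP)=o(1)$. We obtain
$$
(a+1)\,\PP(Z=a+1)=\lambda e^{-\nu}\,\PP(Z=a)+o(1)\qquad\textrm{for every }a\geq0.
$$
Since $\EE Z\le S_nP$ is bounded, $Z$ converges in law to a Poisson variable of mean $\lambda e^{-\nu}$. So the probability that there is no light sphere tends to $\exp(-\lambda e^{-\nu})$. By~\eqref{eq:lambda}, this is Theorem~\ref{thm:sum} in the sum model. In the max model it is Theorem~\ref{thm:max}, because the triangles of weight at most $p$ form a copy of $Y(n,p)$.\qed

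\subsection{Proof of Theorem~\ref{thm:unif}}
We work in the sum model, and write $\rho(x)=\lambda e^{-\nu}$, which is a constant multiple of $e^x$. Fix $\alpha>0$, and let $\mathcal E$ be the event $w(T)>L(x-\alpha)$. By~\eqref{eq:lambda}, its probability given that $T$ is light tends to $1-e^{-\alpha}$. If $T$ is stable and $Z=1$, then $T=T_n^*$. So Proposition~\ref{prop:main} with $a=0$ gives, uniformly over typical $T$,
$$
S_n\,\PP\big(T_n^*=T,\ L(x-\alpha)<M_n\le L(x)\big)\ge(1-e^{-\alpha})\,\rho(x)e^{-\rho(x)}-o(1).
$$
Sum this over the multiples $x$ of $\alpha$ in an interval $[-R,R]$. For small $\alpha$ and large $R$, the sum of the main terms is arbitrarily close to $\int_{\mathbb R}\rho(x)e^{-\rho(x)}dx=1$. Hence $\PP(T_n^*=T)\ge(1-o(1))/S_n$ uniformly over typical $T$. As a proportion $1-o(1)$ of the spheres are typical, the theorem follows.\qed

\section{Overlapping spheres}\label{sec:overlap}
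It remains to prove Proposition~\ref{prop:overlap}. In this section $T$ is a fixed sphere of maximum degree at most $\Delta$. For $1\le m<N$, let $q(m)$ be the probability that a sphere with exactly $m$ triangles outside $T$ is light, given that $T$ is light. We have to show that the sum of $\Ext(F)\,q(m)$ tends to $0$, where $F$ ranges over the patches $T\cap T'$ with $T'$ not a cousin of $T$. We treat separately the cases where $k\le n^{0.99}$, where both $k$ and $m$ exceed $n^{0.99}$, and where $m\le n^{0.99}$.

\subsection{Preliminary bounds}
Let $\psi(\beta)=\beta\log4-(1+\beta)\log(1+\beta)$. This function is concave and vanishes at $0$ and $1$, so it is nonnegative on $[0,1]$.

\begin{lem}\label{lem:q}
In both models, $q(m)\le2p^me^{N\psi(m/N)}\le2(4p)^m$. If $k=N-m\le n^{0.99}$, then also $q(m)\le3P\,(1.4/p_*)^k$.
\end{lem}
\begin{proof}
In the max model $q(m)=p^m=Pp^{-k}$, and the bounds are clear. In the sum model, two spheres with $k$ common triangles are both light with probability at most
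$$
\int_0^L\frac{y^{k-1}}{(k-1)!}\Big(\frac{(L-y)^m}{m!}\Big)^2dy=\binom{2m}m\frac{L^{N+m}}{(N+m)!}.
$$
Hence $q(m)\le(1+o(1))\binom{2m}mL^mN!/(N+m)!$. For the first bound, put $\beta=m/N$, and use $\binom{2m}m\le4^m$ together with
$$
\frac{N!}{(N+m)!}\le\exp\Big(-\int_N^{N+m}\log y\,dy\Big)=\Big(\frac eN\Big)^m(1+\beta)^{-N(1+\beta)}.
$$
For the second bound, note that $N+m=2m+k$, so that
$$
\frac{q(m)}P\le\frac3{L^k}\cdot\frac{(2m)!}{(2m+k)!}\Big(\frac{N!}{m!}\Big)^2\le3\Big(\frac{N^2}{2mL}\Big)^k=3\Big(\frac{eN}{2mp}\Big)^k,
$$
and that $e/2<1.4$.
\end{proof}

\begin{lem}\label{lem:count}
The number of patches $F\subset T$ with given $k,\ell,\theta,c$ is at most $\binom Nc\binom{3k}\ell2^\ell\Delta^\theta$.
\end{lem}
\begin{proof}
Choose one triangle in each component of $F$, and explore $F$ from these in a fixed order. When processing a triangle, record for each of its three sides whether it lies in $B$. If it does not, the adjacent triangle is discovered. When a vertex $v$ is first met as an endpoint of an edge of $B$, record $d_v$, and record one triangle in each of the $d_v-1$ other fans of $F$ at $v$; these triangles are discovered too. All of $F$ is reached in this way. The record consists of a binary word of length $3k$ with $\ell$ ones, a composition of $\ell$, and $\theta$ choices among at most $\Delta$ triangles.
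\end{proof}

\subsection{Small overlaps}
Suppose that $k\le n^{0.99}$, so that $n-j\le3n^{0.99}$. Proposition~\ref{prop:ext} and~\eqref{eq:Sn} give
$$
\frac{\Ext(F)}{S_n}\le C^\ell\Delta^\theta(\ell n)^c\Big(\frac{1.001}{\gamma n}\Big)^{n-j}.
$$
We have $2(n-j)=k+z+4$, the product $S_nP$ is bounded, and $1.4\sqrt{1.001/e}<0.9$. So the second bound of Lemma~\ref{lem:q} gives
$$
\Ext(F)\,q(m)\le0.9^k\,(C\Delta)^\ell\,\ell^c\,n^{c-(z+4)/2}.
$$
By Lemma~\ref{lem:euler}, $2c-(z+4)/2=-(c-1+h+\xi)/2\le-\ell/6$. The right-hand side is thus at most $0.9^k(C\Delta n^{-1/6})^\ell(\ell/n)^c$. We multiply by the bound of Lemma~\ref{lem:count}, use $\binom Nc(\ell/n)^c\le e^{2\ell}$, and sum over $c,\theta\le\ell$. The total contribution of small overlaps is at most
$$
\sum_{k\ge1}0.9^k\sum_{\ell\ge1}\binom{3k}\ell\big(C\Delta^2n^{-1/6}\big)^\ell=\sum_{k\ge1}0.9^k\Big(\big(1+C\Delta^2n^{-1/6}\big)^{3k}-1\Big),
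$$
which tends to $0$.

\subsection{Intermediate overlaps}
Suppose that $k,m>n^{0.99}$, and put $\beta=m/N$. Since $j/n\le\beta$,
$$
j!\,\gamma^jp_*^{2j}=j!\,(e/n)^j\le Cn\,\beta^j=Cn\,\beta^{m/2}\beta^{-z/2}.
$$
Moreover $p^m\le n^Cp_*^m$, and $p_*\beta^{-1/2}\le n^{-0.495}$. Proposition~\ref{prop:ext} and the first bound of Lemma~\ref{lem:q} therefore give
$$
\Ext(F)\,q(m)\le n^C(C\Delta)^\ell\,n^{2(c-1)-0.495z}\,e^{N\Phi(\beta)/2},\qquad\textrm{where}\quad\Phi(\beta)=\beta\log\beta+2\psi(\beta).
$$
As $z\ge5(c-1)$ and $\ell\le3z$, we have $2(c-1)-0.495z\le-0.095z\le-0.03\ell$.

The function $\Phi$ vanishes at $0$ and $1$, and is convex because $\Phi''(\beta)=\frac{1-\beta}{\beta(1+\beta)}$. Also $\Phi(1/2)<-1/6$. Hence $\Phi(\beta)\le-\frac13\min(\beta,1-\beta)$, and $e^{N\Phi(\beta)/2}\le\exp(-n^{0.99}/6)$.

A patch of $T$ is determined by its border up to complementation, and $T$ has fewer than $3n$ edges. So the total contribution of intermediate overlaps is at most
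$$
2n^C\big(1+C\Delta n^{-0.03}\big)^{3n}\exp(-n^{0.99}/6),
$$
which tends to $0$.

\subsection{Large overlaps}
The complement $A=T\setminus F$ is a patch with $m$ triangles, and has the same values of $\ell$ and $\theta$ as $F$. Let $r$ be the number of connected components of the complex generated by $A$, so that $r\le h$. We set
$$
D=m-2r.
$$
Roughly speaking, each component can be placed in $n$ ways and each new triangle costs $n^{-1/2}$, so $F$ should contribute at order $n^{-D/2}$. The next lemma identifies the two moves as the only cases with $D\le0$.

\begin{lem}\label{lem:structure}
Suppose that the patch $F$ equals $T\cap T'$ for some sphere $T'$. Then $D\ge0$ and $\theta\le24D$. If $D=0$, then $T'$ is a cousin of $T$.
\end{lem}
\begin{proof}
Each component $\Gamma$ of $A$ is a union of holes of $F$ in $T$. Let $h_\Gamma$ be their number, and let $j_\Gamma,r_\Gamma,\xi_\Gamma$ be the sums over these holes of the quantities $j_i,r_i,\xi_i$ in~\eqref{eq:hole}. Put $u_\Gamma=j_\Gamma+3r_\Gamma+h_\Gamma+\xi_\Gamma$. By~\eqref{eq:hole}, $\Gamma$ has $m_\Gamma=u_\Gamma+j_\Gamma+2r_\Gamma\le2u_\Gamma$ triangles.

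If $u_\Gamma=1$, then $\Gamma$ is a \emph{single} triangle. If $u_\Gamma=2$, then $\Gamma$ is one of the following:
\begin{itemize}
\item a \emph{star}, that is, the three triangles around a vertex of degree 3;
\item a \emph{quadrilateral}, that is, two triangles sharing an edge;
\item a \emph{bow tie}, that is, two triangles sharing exactly one vertex.
\end{itemize}
If $u_\Gamma\ge3$ we call $\Gamma$ \emph{large}; then $m_\Gamma\le6(u_\Gamma-2)$. Let $D_0$ be the sum of $u_\Gamma-2$ over the large components. These components contain at most $6D_0$ triangles, hence at most $18D_0$ edges of $B$. Let $t_1$ be the number of singles. Since $\sum j_\Gamma=j$ and $\sum r_\Gamma=c-1$,
\begin{equation}\label{eq:D}
D=\sum_\Gamma(m_\Gamma-2)=D_0+j+2(c-1)-t_1.
\end{equation}

We now look at the holes of $F$ in $T'$. Their boundary cycles trace the border of each bow tie either as the contours of its two triangles, or as one trail of length 6. Let $t_2$ and $t_3$ be the numbers of bow ties of the two kinds.

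There are $t_1+2t_2$ triangles in the singles and the bow ties of the first kind. The contour of each is a boundary cycle of a hole in $T'$. This hole is not the triangle itself, as the triangle is not in $T'$. So the hole has an inner vertex or has several boundary cycles. At most $j$ holes have an inner vertex, and the holes with several boundary cycles have at most $2(c-1)$ of them in total. Hence $t_1+2t_2\le j+2(c-1)$, and~\eqref{eq:D} gives
$$
D\ge D_0+2t_2\ge0.
$$

By Lemma~\ref{lem:euler}, the number of boundary cycles is the same in $T$ and in $T'$. Singles, stars, quadrilaterals and bow ties of the first kind carry as many cycles in $T'$ as in $T$. Each bow tie of the second kind carries one fewer, and the large components carry at most $18D_0/3$ cycles of $T'$. Hence $t_3\le6D_0$. Finally, each bow tie contributes 1 to $\theta$, the large components contribute at most $18D_0$, and the other components contribute nothing. So $\theta\le t_2+24D_0\le24D$.

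Suppose that $D=0$. Then there are no large components and no bow ties, so $c=1$ and $t_1=j$. The border $B$ is a union of disjoint cycles, and each of them bounds a disc hole in $T'$. The $j$ free vertices are the centres of the stars. The hole of each single contains a free vertex. Thus it contains exactly one, and the other holes in $T'$ contain none. It follows that each star is replaced by one triangle and that its centre goes to a single, which is a transfer.

Each quadrilateral is triangulated in $T'$ by its other diagonal. This diagonal lies in no triangle of $A$. It is therefore not an edge of $T$, since otherwise it would lie in four triangles of $T'$. So this change is a flip. The components of $A$ are vertex-disjoint, hence $T'$ is a cousin of $T$.
\end{proof}

We can now bound the contribution of the patches with $m\le n^{0.99}$. By Lemma~\ref{lem:structure}, we only need those with $D\ge1$ and $\theta\le24D$. Note that $\ell\le3m$.

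By Lemma~\ref{lem:count} applied to $A$, the number of patches with given $m,r,\ell,\theta$ is at most
$$
\binom NrC^m\Delta^\theta\le C^m\Delta^\theta(n/m)^r,
$$
where we used $(m/r)^r\le e^m$. By~\eqref{eq:euler} we have $j+2(c-1)\le(m-h)/2\le(m-r)/2$. So Proposition~\ref{prop:ext} gives $\Ext(F)\le C^m\Delta^\theta m^{(m-r)/2}$. Lastly $q(m)\le C^mn^{-m/2}$ by Lemma~\ref{lem:q}. The product of these three bounds is at most
$$
C^m\Delta^{48D}\Big(\frac mn\Big)^{D/2}m^{-r/2}\le C^m\,\zeta^D\,m^{-(m-D)/4},\qquad\textrm{where}\quad\zeta:=\Delta^{48}n^{-0.005}\to0.
$$
For $1\le D\le m$ we have $\zeta^Dm^{-(m-D)/4}\le\zeta^{1/2}\max(\zeta^{1/2},m^{-1/4})^m$. The number of choices of $r,\ell,\theta$ is polynomial in $m$. So the total contribution of large overlaps is at most
$$
\zeta^{1/2}\sum_{m\ge1}C^m\big(\zeta^{m/2}+m^{-m/4}\big),
$$
which tends to $0$. This finishes the proof of Proposition~\ref{prop:overlap}.\qed

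\section{Concluding remarks}\label{sec:conc}
The problems solved here behave differently from their counterparts for cycles. The first moment gives the optimum up to an error of the order of one triangle weight, and the only correction comes from a bounded number of local moves. The geometric reason is Lemma~\ref{lem:structure}: changing a sphere in $r$ separate places requires at least $2r$ new triangles.

Two extensions are not covered by our arguments. For spanning surfaces of positive genus, the holes need not be planar, and Proposition~\ref{prop:ext} would require a replacement for Theorem~\ref{thm:BF}. One may also put the randomness on edges rather than triangles, and ask for a spanning triangulation in $G(n,p)$, as did Bollob\'as and Frieze~\cite{BoF}; see~\cite{VZ} for recent results. At the relevant scale $p\asymp n^{-1/3}$, a vertex of degree 3 can be transferred with probability of order one. We therefore expect clumps of exponential size, and we make no claim about the sharp constant in that problem.

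\end{document}
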